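\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}

\title{Tail decoupling of U-statistics by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

A generalized U-statistic of order $k$ is a sum
$$U=\sum_{\bi} f_{\bi}(X_{i_1},\dots,X_{i_k}),$$
in which $\bi=(i_1,\dots,i_k)$ runs over the $k$-tuples of distinct elements
of $[n]=\{1,\dots,n\}$. The $X_i$ are independent random elements of a
measurable space $S$, and the kernels $f_{\bi}$ map $S^k$ measurably into a
Banach space $B$. (As usual, linear combinations of such functions are taken
to be measurable, which is automatic for separable $B$.) Giving each argument
its own independent copy $\{X_i^{(s)}\}$ of the sequence $\{X_i\}$ produces
the decoupled sum
$$D=\sum_{\bi} f_{\bi}(X_{i_1}^{(1)},\dots,X_{i_k}^{(k)}).$$
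This is much easier to handle, since it becomes a sum of independent vectors
once all copies but one are fixed.

Comparisons between $U$ and $D$ go back to McConnell and Taqqu \cite{MT} and
Kwapie\'n \cite{K} for multilinear forms, and to de la Pe\~na \cite{P} for
convex functions of U-statistics. De la Pe\~na and Montgomery-Smith showed
that the tail probabilities themselves are comparable, with no integrability
assumption. They announced this in \cite{PM1}, with a proof for $k=2$, and
treated all $k$ in \cite{PM2} (see also \cite[Theorem 3.4.1]{PG}). Their bound
for $U$ combines a fourth-moment estimate for polynomials in random signs, a
tail inequality for the sum of two i.i.d.\ vectors, and an induction on $k$ in
which the theorem is applied conditionally to partly decoupled sums. For the
reverse bound, \cite{PM2} derives a second fourth-moment estimate with the help
of the decoupling theorem of \cite{P}.

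In this note we obtain both bounds, for every $k$, from a single lemma on
averages. The induction on the order, the inequality for two i.i.d.\ vectors,
and the appeal to \cite{P} all disappear. The proof is self-contained and
gives an explicit constant.

\begin{theorem}[de la Pe\~na and Montgomery-Smith]
For each $k$ there is a constant $C_k$ such that, whenever $n\ge k$ and $t>0$,
\begin{equation}\label{upper}
P(\|U\|\ge t)\le C_k\,P(C_k\|D\|\ge t).
\end{equation}
Suppose in addition that, for every $\bi$ and every permutation $\pi$ of $[k]$,
$$f_{i_1\dots i_k}(X_{i_1},\dots,X_{i_k})
=f_{i_{\pi(1)}\dots i_{\pi(k)}}(X_{i_{\pi(1)}},\dots,X_{i_{\pi(k)}})
\quad\text{almost surely.}$$
Then also
\begin{equation}\label{lower}
P(\|D\|\ge t)\le C_k\,P(C_k\|U\|\ge t).
\end{equation}
\end{theorem}

We shall see that $C_k=(128k)^k$ is admissible. For an example showing that
rapid growth is unavoidable, take $n=k$, let the $X_i$ be symmetric random
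signs, and let every kernel be $x_1\cdots x_k$. Then $|U|=k!$, while $D$ is a
sum of $k!$ orthonormal terms. Chebyshev's inequality and \eqref{upper} with
$t=k!$ force $C_k^3\ge k!$. The logarithm of the best constant therefore has
order $k\log k$.

The proof starts from two identities. Write $X_i^{(0)}=X_i$. Since only
distributions matter, we may assume that all the variables $X_i^{(j)}$,
$i\in[n]$, $0\le j\le k$, are independent. For $\bj\in\{0,\dots,k\}^k$ put
$$U_{\bj}=\sum_{\bi} f_{\bi}(X_{i_1}^{(j_1)},\dots,X_{i_k}^{(j_k)}),$$
and let $z(\bj)$ count the zero entries of $\bj$. The random polynomial
$$Q(p)=\sum_{\bj\in\{0,1\}\times\{0,2\}\times\dots\times\{0,k\}}
p^{z(\bj)}(1-p)^{k-z(\bj)}\,U_{\bj}$$
has degree at most $k$, with $Q(0)=D$ and $Q(1)=U$. Lagrange's formula at the
$k+1$ points $1/k,1/(k+1),\dots,1/(2k)$ gives the first identity,
\begin{equation}\label{lagrange}
U=\sum_{m=k}^{2k}\lambda_m\,Q(1/m),\qquad
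\lambda_m=\prod_{\substack{k\le l\le 2k\\ l\ne m}}\frac{m(l-1)}{l-m}.
\end{equation}
For $k=2$ it reads $U=12Q(1/2)-27Q(1/3)+16Q(1/4)$.

The second identity is the Mazur--Orlicz polarization formula, used as in
\cite{PM2}. Under the symmetry hypothesis, almost surely,
\begin{equation}\label{polar}
D=\sum_{\emptyset\ne A\subset[k]}\frac{(-1)^{k-|A|}|A|^k}{k!}\,M_A,
\qquad M_A=\frac1{|A|^k}\sum_{\bj\in A^k}U_{\bj}.
\end{equation}
Indeed, the sum of $(-1)^{k-|A|}$ over the sets $A\subset[k]$ containing
$j_1,\dots,j_k$ is $1$ if $\bj$ is a permutation of $[k]$, and $0$ otherwise.
So the right side is the average of $U_{(\pi(1),\dots,\pi(k))}$ over all
permutations $\pi$. The symmetry hypothesis remains valid when
$(X_{i_1},\dots,X_{i_k})$ is replaced by the equidistributed vector
$(X_{i_1}^{(1)},\dots,X_{i_k}^{(k)})$. Summing it over $\bi$ gives
$D=U_{(\pi(1),\dots,\pi(k))}$ almost surely, and \eqref{polar} follows.

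In both identities the coefficients and the number of terms depend only on
$k$. By the union bound, the theorem thus comes down to the estimates
\begin{align}
P(\|Q(1/m)\|\ge t)&\le 4(16m)^k\,P(\|D\|\ge t),
   && m=k,k+1,\dots, \label{Qbound}\\
P(\|M_A\|\ge t)&\le 4(16|A|)^k\,P(\|U\|\ge t),
   && \emptyset\ne A\subset[k]. \label{Mbound}
\end{align}
These hold because $Q(1/m)$ is an average of copies of $D$, and $M_A$ is an
average of copies of $U$, of the special kind covered by Lemma 2 below.

The contribution of this note is that representation of $Q(1/m)$, together
with its use in \eqref{lagrange}. The representation of $M_A$, and the
principle of comparing a randomly relabelled statistic with its average, come
from \cite{PM1,PM2}. Random partitions of the indices are an old device in
decoupling (cf.\ \cite{BT} and \cite{CMS}). Interpolation was used by O'Donnell
and Zhao \cite{OZ} for a partial decoupling, in the direction of
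\eqref{lower}, of polynomials in Gaussian variables or random signs.

Say that a function of $w\in[m]^n$ has \emph{degree at most $d$} if it is a
sum of functions, each depending on at most $d$ coordinates of $w$. Let $E_w$
denote the uniform average over $w$. Our first lemma is a standard form of
Bonami's inequality \cite{Bo}. We include the usual proof
(cf.\ \cite[Section 9.1]{O}).

\begin{lemma}
If $F\colon[m]^n\to\mathbb R$ has degree at most $d$, then
$$E_wF^4\le(16m)^d\,(E_wF^2)^2.$$
\end{lemma}

\begin{proof}
Put $K=16m$ and induct on $n$, for all $d$ at once. If $n=0$ or $d=0$, then
$F$ is constant. Otherwise write $F=G+H$, where $G$ is the average of $F$ over
$w_n$, and set $g=E_wG^2$, $h=E_wH^2$. Since $H$ has average zero over $w_n$,
we have $E_wF^2=g+h$ and $E_wG^3H=0$.

As a function of $w_1,\dots,w_{n-1}$, $G$ has degree at most $d$. The summands
of $F$ that do not involve $w_n$ cancel in $H$, so the restriction $H_a$ of
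$H$ to $w_n=a$ has degree at most $d-1$. By induction, $E_wG^4\le K^dg^2$ and
$$E_wH^4\le\frac{K^{d-1}}m\sum_{a=1}^m(E_wH_a^2)^2
\le\frac{K^{d-1}}m(mh)^2=\frac{K^dh^2}{16}.$$
Expanding $(G+H)^4$, and using $4GH^3\le2G^2H^2+2H^4$ and then the
Cauchy--Schwarz inequality, we get
\begin{align*}
E_wF^4&\le E_wG^4+8E_wG^2H^2+3E_wH^4\\
&\le K^d\bigl(g^2+2gh+\tfrac3{16}h^2\bigr)\le K^d(g+h)^2.\qedhere
\end{align*}
\end{proof}

To pass from moments to tails we use the Paley--Zygmund argument of Kwapie\'n
and Woyczy\'nski \cite[Section 6.2]{KW}, as is done in \cite{PM1}.

\begin{lemma}
Let $V(w)$, $w\in[m]^n$, be $B$-valued random variables on one probability
space, each with the distribution of $W$. Suppose that at every sample point
the function $w\mapsto V(w)$ has degree at most $k$. Then, for $t>0$,
$$P(\|E_wV\|\ge t)\le4(16m)^k\,P(\|W\|\ge t).$$
\end{lemma}

\begin{proof}
Fix a sample point. Choose a real-linear functional $x'$ of norm at most one
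with $x'(E_wV)=\|E_wV\|$, and put $\xi(w)=x'(V(w)-E_wV)$. Let $q$ be the
proportion of $w\in[m]^n$ with $\xi(w)\ge0$. Each such $w$ satisfies
$\|V(w)\|\ge\|E_wV\|$.

Since $E_w\xi=0$, we have $E_w|\xi|=2E_w\xi^+\le2(qE_w\xi^2)^{1/2}$. By
H\"older's inequality and Lemma 1,
$$(E_w\xi^2)^3\le(E_w|\xi|)^2\,E_w\xi^4\le4q(16m)^k(E_w\xi^2)^3.$$
Hence $4q(16m)^k\ge1$; this is also true if $\xi\equiv0$, for then $q=1$.
Consequently, at every sample point,
$$\mathbf 1_{\{\|E_wV\|\ge t\}}\le4(16m)^k\,E_w\mathbf 1_{\{\|V(w)\|\ge t\}}.$$
This inequality no longer involves $x'$, and its expectation is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem 1]
To prove \eqref{Qbound}, fix $m\ge k$ and regard $w\in[m]^n$ as a coloring of
the indices. Insert the original variable $X_i$ into the copy whose number is
the color of $i$, if there is such a copy. That is, for $s\in[k]$ set
$$Z_i^{(s)}=\begin{cases}X_i^{(0)}&\text{if }w_i=s,\\
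X_i^{(s)}&\text{if }w_i\ne s,\end{cases}
\qquad
V(w)=\sum_{\bi}f_{\bi}(Z_{i_1}^{(1)},\dots,Z_{i_k}^{(k)}).$$
For fixed $w$, no variable $X_i^{(j)}$ appears twice in the array
$\{Z_i^{(s)}\}$. Its entries are therefore independent, with $Z_i^{(s)}$
distributed as $X_i$, and so $V(w)$ has the distribution of $D$. The term
indexed by $\bi$ depends on $w$ only through $w_{i_1},\dots,w_{i_k}$, so $V$
has degree at most $k$. Finally, because $i_1,\dots,i_k$ are distinct, the
events $\{w_{i_s}=s\}$, $s\in[k]$, are independent under the uniform measure,
each with probability $1/m$. Averaging term by term gives $E_wV=Q(1/m)$, and
Lemma 2 yields \eqref{Qbound}.

To prove \eqref{Mbound}, use $A$ as the set of colors, and for $w\in A^n$ set
$$V(w)=\sum_{\bi}f_{\bi}(X_{i_1}^{(w_{i_1})},\dots,X_{i_k}^{(w_{i_k})}).$$
For fixed $w$ the sequence $\{X_i^{(w_i)}\}$ is a copy of $\{X_i\}$, so $V(w)$
has the distribution of $U$. Again $V$ has degree at most $k$, and now
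$E_wV=M_A$. Lemma 2 yields \eqref{Mbound}.

It remains to apply the union bound. If $Y=\sum_ra_rY_r$ with
$\sum_r|a_r|\le L$, then $\|Y\|\le L\max_r\|Y_r\|$, so
$P(\|Y\|\ge t)\le\sum_rP(L\|Y_r\|\ge t)$. In \eqref{lagrange} there are $k+1$
terms, and
$$\sum_{m=k}^{2k}|\lambda_m|
\le\sum_{m=k}^{2k}\frac{(2k)^{2k}}{(m-k)!\,(2k-m)!}
=\frac{(8k^2)^k}{k!}\le(8ek)^k.$$
Thus \eqref{Qbound} gives
$$P(\|U\|\ge t)\le4(k+1)(32k)^k\,P\bigl((8ek)^k\|D\|\ge t\bigr).$$
In \eqref{polar} there are fewer than $2^k$ terms, with coefficients of
absolute value at most $k^k/k!\le e^k$. Thus, under the symmetry hypothesis,
\eqref{Mbound} gives
$$P(\|D\|\ge t)\le4(32k)^k\,P\bigl((2e)^k\|U\|\ge t\bigr).$$
For $k\ge2$ all four constants are at most $(128k)^k$, and for $k=1$ the sums
$U$ and $D$ have the same distribution. This proves \eqref{upper} and
\eqref{lower}.
\end{proof}

\end{document}
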